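\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\rt}{\rightarrow}
\newcommand{\lrt}{\longrightarrow}
\newcommand{\st}{\stackrel}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SJ}{\mathscr{J}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\PB}{{\rm PB}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Qcoh}{{\rm Qcoh}\,}
\newcommand{\coh}{{\rm coh}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
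\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title{Higher Salce's Lemma without projectives or injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 1$ and let $(\SI,\SJ)$ be an $n$-ideal cotorsion pair in an $n$-cluster tilting subcategory of an exact category, or in any $n$-exangulated category. Salce's Lemma asserts that $\SI$ is special precovering if and only if $\SJ$ is special preenveloping. Its known ideal versions rely on enough projective and injective morphisms. We prove a version with no assumption on the category, in which the hypothesis is a closure property of the ideals that is also necessary for completeness. In $n$-cluster tilting subcategories of Grothendieck categories we show, with no hypothesis on the pair, that $\SI$ is precovering if and only if $\SJ$ is special preenveloping. For cotorsion pairs of objects, Salce's Lemma holds once the left class generates and the right class cogenerates. We show that for ideals this fails for every $n$, using an $n$-cluster tilting subcategory attached to an arbitrary abelian category. For quasi-coherent sheaves on a quasi-projective variety it holds exactly when the variety is affine, and for coherent sheaves on a smooth projective curve exactly when the genus is zero.
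\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Cotorsion pairs were introduced by Salce \cite{S}, who observed that in a cotorsion pair of abelian groups special precovers exist if and only if special preenvelopes do. His argument makes little use of projective or injective objects. It works whenever the left class generates and the right class cogenerates, and in this form it is a basic tool for sheaves and for exact categories, see \cite[\S 2]{SS}.

Ideal approximation theory, founded by Fu, Guil Asensio, Herzog and Torrecillas \cite{FGHT}, replaces classes of objects by ideals of morphisms. Salce's Lemma for ideals is \cite[Theorem 18]{FGHT}, and \cite[Theorem 6.3]{FH} proves it in exact categories with enough projective and injective morphisms. It was carried to extension closed subcategories of triangulated categories by Breaz and Modoi \cite{BM}, who also saw that it suffices to start from a precovering ideal, and to extriangulated categories by Zhao and Huang \cite{ZH}.

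Higher homological algebra grew out of Iyama's $n$-cluster tilting subcategories \cite{I}, and was axiomatized by Jasso \cite{Ja} and by Herschend, Liu and Nakaoka \cite{HLN}. Asadollahi and Sadeghi \cite{AS} brought ideal approximations into this setting. Their Salce's Lemma \cite[Theorem 5.5]{AS} concerns $n$-cluster tilting subcategories of exact categories, and imposes two closure conditions on the ideals. Wang and Wei \cite[Theorem 5.4]{WW} extended it, under the same conditions, to nicely embedded $n$-cluster tilting subcategories of extriangulated categories. Versions free of closure conditions are known in extension closed subcategories of higher angulated categories, by Tan, Wang and Zhao \cite[Theorem 3.16]{TWZ}, and in $n$-abelian categories, by the recent work of He, Wei and Liu \cite[\S 5]{HWL}.

All of these proofs use injective objects or morphisms for one implication and projective ones for the other. Without projective morphisms, special precovers have been constructed for phantom ideals by other methods \cite{EGO}. The aim of this paper is to find out what Salce's Lemma for ideals really requires. The results of Theorems \ref{Salce}, \ref{Groth} and of Section \ref{Generating} are, as far as we know, new also for $n=1$.

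The paper is organized as follows. Section \ref{Higher} fixes the background. In Section \ref{Extensions} we define $n$-extensions and $n$-coextensions of morphisms, modelled on the extensions of ideals of Fu and Herzog \cite{FH}. They replace the closure conditions of \cite{AS}, which for $n\geq2$ are met only when all admissible sequences split.

Section \ref{SalceSection} contains the main theorem. In an arbitrary $n$-exangulated category, a pair $(\SI,\SJ)$ is complete if and only if $\SJ$ is special preenveloping and $\SI$ is closed under $n$-coextensions by enough deflations, and dually (Theorem \ref{Salce}). The closure properties are automatic if there are enough projective and injective morphisms, which gives a common extension of the results above. They are also automatic, in any category, if $\SI$ is generating, $\SJ$ is cogenerating and both are idempotent (Corollary \ref{four}).

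Section \ref{Precovering} treats $n$-cluster tilting subcategories of Grothendieck categories, where only injectives are available. For every pair we prove that $\SI$ is precovering if and only if $\SJ$ is preenveloping, if and only if $\SJ$ is special preenveloping (Theorem \ref{Groth}).

The classical lemma suggests a simpler statement than ours, namely that it is enough for $\SI$ to be generating and $\SJ$ to be cogenerating. The last two sections disprove it for every $n$. In Section \ref{Acyclic} we attach to each abelian category an $n$-cluster tilting subcategory with the same ideal cotorsion pairs. In Section \ref{Generating} we give a small counterexample with enough injectives (Theorem \ref{pgroups}). We then decide when the simpler statement holds for quasi-coherent sheaves on quasi-projective varieties (Theorem \ref{affine}) and for coherent sheaves on smooth projective curves (Theorem \ref{curves}).

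\section{Higher homological algebra}\label{Higher}
This section records the few properties of $n$-exangulated categories that our proofs use. The integer $n\geq1$ is fixed. For exact categories we follow \cite{B}.

\begin{para}{\sc $n$-exangulated categories.}
An $n$-exangulated category \cite[Definition 2.32]{HLN} is an additive category $\SC$ with a biadditive functor $\E$ and a rule that realizes each $\delta\in\E(A,B)$ by complexes
\begin{equation}\label{conf}
B=Y^0\st{d^0}{\lrt}Y^1\st{d^1}{\lrt}\cdots\st{d^{n-1}}{\lrt}Y^n\st{d^n}{\lrt}Y^{n+1}=A,
\end{equation}
called conflations. We call $d^0$ an inflation of $\delta$ and $d^n$ a deflation of $\delta$. For $g:B\rt B'$ and $f:X\rt A$ we write $g\delta$ and $\delta f$ for the pushout and the pullback of $\delta$. The following facts will be used.
\begin{itemize}
\item[$(i)$] The sequence $\SC(-,Y^0)\rt\cdots\rt\SC(-,Y^{n+1})\rt\E(-,Y^0)$ is exact, where the last map is $f\mapsto\delta f$. The dual statement also holds.
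\item[$(ii)$] Inflations and deflations are closed under composition. The inclusions and projections of a finite direct sum are inflations and deflations, respectively.
\item[$(iii)$] Given conflations realizing $\delta$ and $\eta$, a commutative square between their inflations, or between their deflations, extends to a morphism of complexes $(f^0,\ldots,f^{n+1})$ with $f^0\delta=\eta f^{n+1}$ \cite[Proposition 3.6]{HLN}.
\end{itemize}
\end{para}

\begin{para}{\sc $n$-cluster tilting subcategories.}\label{ct}
A full subcategory $\SC$ of an exact category $\SA$ is $n$-cluster tilting \cite[Definition 4.13]{Ja} if every object has a right $\SC$-approximation that is a deflation and a left $\SC$-approximation that is an inflation, and
\[\SC=\{X:\Ext^i(X,\SC)=0,\ 0<i<n\}=\{X:\Ext^i(\SC,X)=0,\ 0<i<n\}.\]
We allow $\SA$ to be large, provided that the extension groups are sets. The acyclic complexes \eqref{conf} with terms in $\SC$ make $\SC$ an $n$-exact category \cite[Theorem 4.14]{Ja}, and hence an $n$-exangulated category \cite[\S 4.3]{HLN}. Here $\E$ is the functor $\Ext^n_{\SX}$ of \cite{AS}, and every morphism of conflations satisfies $f^0\delta=\eta f^{n+1}$. By \cite[Proposition 4.15]{Ja} and its dual, an inflation or deflation of $\SA$ between objects of $\SC$ is an inflation or deflation of $\SC$. As in \cite{AS}, we say that $\SC$ has enough injectives if every object $B$ begins a conflation \eqref{conf} with $Y^1,\ldots,Y^n$ injective.
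\end{para}

\begin{lemma}\label{exact}
Let \eqref{conf} realize $\delta$. The following statements and their duals hold.
\begin{itemize}
\item[$(a)$] A morphism $f:X\rt A$ factors through $d^n$ if and only if $\delta f=0$.
\item[$(b)$] If $\eta\in\E(A,B')$ and $\eta d^n=0$, then $\eta=h\delta$ for some $h:B\rt B'$.
\item[$(c)$] If $\theta\in\E(Y^n,B')$ and $\theta d^{n-1}=0$, then $\theta=\eta d^n$ for some $\eta\in\E(A,B')$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement $(a)$ is part of $(i)$. In $(b)$, the morphism $d^n$ factors through a deflation of $\eta$, and we apply $(iii)$.

For $(c)$, let $q$ be a deflation of $\theta$. By $(ii)$, $d^nq$ is a deflation of some $\zeta\in\E(A,K)$. Let $r$ be a deflation of $\zeta d^n$. Since $\zeta d^nr=0$, we have $d^nr=d^nqw$ for some $w$, and then $r-qw=d^{n-1}v$ for some $v$ by $(i)$. Hence $\theta r=\theta qw+\theta d^{n-1}v=0$. By $(b)$, $\theta=h\zeta d^n$ for some $h$.
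\end{proof}

By $(a)$, two deflations of $\delta$ factor through each other, so an ideal contains both or neither. We shall therefore speak of the deflation, and of the inflation, of $\delta$.

\section{Higher extensions of morphisms}\label{Extensions}
We now introduce the closure conditions that occur in the main theorem.

\begin{setup}
In this section and the next, $\SC$ is an arbitrary $n$-exangulated category.
\end{setup}

\begin{para}{\sc Ideal cotorsion pairs.}
We follow \cite[\S 3]{AS}. For a class $\SM$ of morphisms, set
\[\SM^{\perp}=\{g:\E(m,g)=0 \text{ for all } m\in\SM\},\qquad {}^{\perp}\SM=\{f:\E(f,m)=0 \text{ for all } m\in\SM\}.\]
These are ideals. An $n$-ideal cotorsion pair is a pair $(\SI,\SJ)$ with $\SI={}^{\perp}\SJ$ and $\SJ=\SI^{\perp}$. An $\SI$-precover of $A$ is a morphism to $A$ in $\SI$ through which all such morphisms factor. A special $\SI$-precover of $A$ is a morphism in $\SI$ that is the deflation of $j\varepsilon$, for some $\varepsilon\in\E(A,K)$ and $j\in\SI^{\perp}$. It is an $\SI$-precover by Lemma \ref{exact}$(a)$. Preenvelopes and special preenvelopes are dual. The pair is complete if $\SI$ is special precovering and $\SJ$ is special preenveloping.

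An ideal is \emph{generating} if it contains a deflation onto every object, and \emph{cogenerating} if it contains an inflation from every object. So $\SC$ has enough projective morphisms if and only if ${}^{\perp}\Hom$ is generating, and enough injective morphisms if and only if $\Hom^{\perp}$ is cogenerating. The product $\SJ\SJ'$ of two ideals consists of the composites $gg'$ with $g\in\SJ$ and $g'\in\SJ'$. Finally, $\PB(\SI)$ is the class of all $\eta i$ with $\eta$ an extension and $i\in\SI$.
\end{para}

\begin{remark}
In \cite[Definition 5.3]{AS}, an ideal is called closed under $n$-extensions by injective objects if it contains $f^1,\ldots,f^n$ for every morphism of conflations with $f^0$ in the ideal and with the last term of the source injective. For $n\geq2$, the identity of $0\rt C\st{1}{\rt}C\rt0\rt\cdots\rt0$ shows that such an ideal contains every morphism. The same holds for the dual condition. So for $n\geq2$ the hypotheses of \cite[Theorem 5.5]{AS} force $\E=0$, and a different notion is needed.
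\end{remark}

\begin{definition}\label{coext}
Let $\SI$ be an ideal and $p:P\rt A$ a deflation. A morphism $f:X\rt A$ is an \emph{$n$-coextension of $\SI$ by $p$} if there are a conflation $Y^0\rt\cdots\rt Y^{n+1}$ and a factorization
\[f:X\st{f_1}{\lrt}Y^n\st{f_2}{\lrt}A\]
such that $d^nf_1\in\SI$ and $f_2d^{n-1}$ factors through $p$. We say that $\SI$ is \emph{closed under $n$-coextensions by enough deflations} if every object is the target of a deflation $p$ such that all $n$-coextensions of $\SI$ by $p$ belong to $\SI$.

Dually, an \emph{$n$-extension of $\SJ$ by an inflation $e$} is a composite $g_2g_1$ through the term $Y^1$ of a conflation, such that $g_2d^0\in\SJ$ and $d^1g_1$ factors through $e$. This defines when $\SJ$ is \emph{closed under $n$-extensions by enough inflations}.
\end{definition}

For example, $\SI$ has this property if it is generating and contains $f_2f_1$ whenever it contains $d^nf_1$ and $f_2d^{n-1}$. The latter condition is the counterpart of closure under extensions for a class of objects.

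The next lemma translates the definition into a statement about $\E$. Testing membership in an ideal on a single extension is an idea that appears, for projective deflations, in \cite[Lemma 6.1]{AS}.

\begin{lemma}\label{test}
Let $\SI$ be an ideal and let $p$ be the deflation of $\delta\in\E(A,K)$. A morphism $f:X\rt A$ is an $n$-coextension of $\SI$ by $p$ if and only if $\delta f\in\PB(\SI)$.
\end{lemma}

\begin{proof}
Let $f=f_2f_1$ be as in the definition. Then $\delta f_2d^{n-1}=0$, so $\delta f_2=\eta d^n$ for some $\eta$ by Lemma \ref{exact}$(c)$. Hence $\delta f=\eta(d^nf_1)\in\PB(\SI)$.

Conversely, let $\delta f=\eta i$ with $\eta\in\E(T,K)$ and $i:X\rt T$ in $\SI$. Let $(y,t):Y\rt A\oplus T$ be the deflation of $\delta\pi_A-\eta\pi_T$, where $\pi_A$ and $\pi_T$ are the projections. Then $\delta y=\eta t$. By Lemma \ref{exact}$(a)$ there is $f_1:X\rt Y$ with $yf_1=f$ and $tf_1=i$. The morphism $t$ is a composite of two deflations, so it is the last morphism $d^n$ of a conflation with $Y^n=Y$. Now $d^nf_1=i\in\SI$. Moreover $\delta yd^{n-1}=\eta d^nd^{n-1}=0$, so $yd^{n-1}$ factors through $p$. Thus we may take $f_2=y$.
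\end{proof}

\section{Salce's Lemma}\label{SalceSection}
The theorem below has the shape of \cite[Theorem 5.5]{AS}. It assumes neither injectives nor projectives, and its closure conditions are necessary as well as sufficient.

\begin{theorem}[Salce's Lemma]\label{Salce}
Let $(\SI,\SJ)$ be an $n$-ideal cotorsion pair in an $n$-exangulated category, for instance in an $n$-cluster tilting subcategory of an exact category. The following are equivalent.
\begin{itemize}
\item[$(a)$] $(\SI,\SJ)$ is complete.
\item[$(b)$] $\SJ$ is special preenveloping and $\SI$ is closed under $n$-coextensions by enough deflations.
\item[$(c)$] $\SI$ is special precovering and $\SJ$ is closed under $n$-extensions by enough inflations.
\end{itemize}
\end{theorem}

\begin{proof}
By duality it suffices to compare $(a)$ and $(b)$.

Assume $(a)$ and let $A$ be an object. Choose $\varepsilon\in\E(A,K)$ and $j\in\SJ$ such that the deflation $y$ of $j\varepsilon$ lies in $\SI$. Let $p$ be the deflation of $\varepsilon$, and let $f$ be an $n$-coextension of $\SI$ by $p$. By Lemma \ref{test}, $\varepsilon f=\eta i$ with $i\in\SI$. Hence $j\varepsilon f=j\eta i=0$. So $f$ factors through $y$ and belongs to $\SI$.

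Assume $(b)$ and let $A$ be an object. Choose $\delta\in\E(A,K)$ whose deflation $p$ is as in Definition \ref{coext}. Let $j:K\rt K'$ be a special $\SJ$-preenvelope, so that $j$ is the inflation of some $\eta i$ with $i\in\SI$. Let $y$ be the deflation of $j\delta$. Since $j(\delta y)=0$, the dual of Lemma \ref{exact}$(b)$ gives $\delta y=\eta ib$ for some $b$. So $\delta y\in\PB(\SI)$, and $y$ is an $n$-coextension of $\SI$ by $p$ by Lemma \ref{test}. Therefore $y\in\SI$, and $y$ is a special $\SI$-precover of $A$.
\end{proof}

We next give a practical criterion for the closure conditions, under which ordinary approximations are already enough. For $\SJ'=\Hom$ the argument is that of \cite{BM} and \cite{TWZ}.

\begin{proposition}\label{criterion}
Let $\SJ$ and $\SJ'$ be ideals such that $\SJ\subseteq\SJ\SJ'$ and ${}^{\perp}\SJ'$ is generating. Then ${}^{\perp}\SJ$ is closed under $n$-coextensions by enough deflations. If $\SJ$ is preenveloping, then ${}^{\perp}\SJ$ is special precovering.

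The dual statements hold for $\SI^{\perp}$, whenever $\SI\subseteq\SI'\SI$ for an ideal $\SI'$ such that $\SI'^{\perp}$ is cogenerating.
\end{proposition}

\begin{proof}
Given $A$, choose $\delta\in\E(A,K)$ whose deflation $p$ lies in ${}^{\perp}\SJ'$. Let $\varepsilon\in\E(A,B)$ and let $g\in\SJ$ have domain $B$. Write $g=g_1g'$ with $g_1\in\SJ$ and $g'\in\SJ'$. As $g'\varepsilon p=0$, we have $g'\varepsilon=h\delta$ for some $h$. So
\begin{equation}\label{reduce}
g\varepsilon=g_2\delta,\qquad\text{where } g_2=g_1h\in\SJ.
\end{equation}
If $\delta f\in\PB({}^{\perp}\SJ)$, then $g\varepsilon f=g_2\delta f=0$ for all such $g$ and $\varepsilon$, and hence $f\in{}^{\perp}\SJ$. The first claim follows by Lemma \ref{test}.

Now let $j$ be a $\SJ$-preenvelope of $K$ and let $y$ be the deflation of $j\delta$. In \eqref{reduce} the morphism $g_2$ factors through $j$, so $g\varepsilon y=0$. Thus $y\in{}^{\perp}\SJ$. Since $j\in\SJ\subseteq({}^{\perp}\SJ)^{\perp}$, the precover $y$ is special.
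\end{proof}

\begin{corollary}\label{four}
Let $(\SI,\SJ)$ be an $n$-ideal cotorsion pair satisfying both of the following conditions.
\begin{itemize}
\item[$(i)$] $\SC$ has enough projective morphisms, or $\SI$ is generating and $\SJ^2=\SJ$.
\item[$(ii)$] $\SC$ has enough injective morphisms, or $\SJ$ is cogenerating and $\SI^2=\SI$.
\end{itemize}
Then $(\SI,\SJ)$ is complete if and only if $\SI$ is precovering, if and only if $\SJ$ is preenveloping.
\end{corollary}

\begin{proof}
Apply Proposition \ref{criterion} with $\SJ'=\Hom$ or $\SJ'=\SJ$, and its dual with $\SI'=\Hom$ or $\SI'=\SI$.
\end{proof}

Ideals generated by identity morphisms are idempotent. So the corollary covers all generating and cogenerating pairs of object ideals, in any $n$-exangulated category.

\section{Precovering ideals}\label{Precovering}
Here we obtain a form of Salce's Lemma that uses injectives only and holds for every pair. Limits take over the role of the projective morphisms.

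\begin{proposition}\label{limits}
Let $\SC$ be an $n$-exangulated category in which every object $A$ has the following properties.
\begin{itemize}
\item[$(i)$] There is a set of deflations onto $A$ such that, for each deflation $z$ onto $A$, some member of the set factors through $z$.
\item[$(ii)$] For each set of morphisms $y_\lambda$ to $A$, there is a morphism $y$ to $A$ such that a morphism factors through $y$ if and only if it factors through every $y_\lambda$.
\end{itemize}
Then ${}^{\perp}\SJ$ is precovering for every preenveloping ideal $\SJ$.
\end{proposition}

\begin{proof}
Let the members of the set in $(i)$ be the deflations of $\delta_\lambda\in\E(A,K_\lambda)$. By Lemma \ref{exact}, every $\varepsilon\in\E(A,B)$ has the form $h\delta_\lambda$. Let $j_\lambda$ be a $\SJ$-preenvelope of $K_\lambda$. If $g\in\SJ$ has domain $B$, then $gh$ factors through $j_\lambda$, so $g\varepsilon$ is a pushout of $j_\lambda\delta_\lambda$.

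Consequently a morphism $f$ to $A$ lies in ${}^{\perp}\SJ$ if and only if $j_\lambda\delta_\lambda f=0$ for all $\lambda$. This means that $f$ factors through the deflation $y_\lambda$ of $j_\lambda\delta_\lambda$ for all $\lambda$. Hence the morphism $y$ given by $(ii)$ is a ${}^{\perp}\SJ$-precover.
\end{proof}

\begin{theorem}\label{Groth}
Let $\SC$ be an $n$-cluster tilting subcategory of a Grothendieck category $\SG$, and let $(\SI,\SJ)$ be an $n$-ideal cotorsion pair in $\SC$. The following are equivalent.
\begin{itemize}
\item[$(a)$] $\SI$ is precovering.
\item[$(b)$] $\SJ$ is preenveloping.
\item[$(c)$] $\SJ$ is special preenveloping.
\end{itemize}
\end{theorem}

\begin{proof}
The injective objects of $\SG$ lie in $\SC$, so $\SC$ has enough injective morphisms by \ref{ct}. Hence $(a)$ implies $(c)$, by the dual part of Proposition \ref{criterion}. Clearly $(c)$ implies $(b)$. It remains to check the hypotheses of Proposition \ref{limits}.

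For $(ii)$, form the fibre product in $\SG$ of all the $y_\lambda$ over $A$, and take a right $\SC$-approximation of it.

For $(i)$, let $U$ be a generator of $\SG$ and let $\kappa$ be the number of subobjects of $A$. Fix an epimorphism $C\rt U^{(\kappa)}$ with $C\in\SC$. The epimorphisms $C\rt A$ form a set of deflations. Let $z:Z\rt A$ be any deflation. The images of the composites $U\rt Z\rt A$ have sum $A$. Choosing one morphism $U\rt Z$ for each image that occurs, we obtain $U^{(\kappa)}\rt Z$ whose composite with $z$ is an epimorphism. The resulting epimorphism $C\rt A$ factors through $z$.
\end{proof}

For $n=1$ this applies to every Grothendieck category. Theorem \ref{affine} will show that ``$\SI$ is special precovering'' cannot be added to the list, even when $\SI$ is generating.

\section{Cluster tilting subcategories of acyclic complexes}\label{Acyclic}
In this section we show that the ideal approximation theory of any abelian category reappears in an $n$-cluster tilting subcategory, for each $n$. For $n=2$ the ambient category is a monomorphism category; exact structures on these defined by splitting conditions are studied in \cite{HM}.

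\begin{setup}
Let $\SH$ be an abelian category and $n\geq2$. Let $\SA_n(\SH)$ be the category of exact complexes
\[X:\quad 0\rt X^0\rt X^1\rt\cdots\rt X^n\rt0\]
over $\SH$. Its conflations are the short exact sequences of complexes that split in each of the degrees $1,\ldots,n-1$. Such sequences define an exact structure on all complexes in degrees $0,\ldots,n$, and the exact complexes are closed under extensions. So $\SA_n(\SH)$ is an exact category. Its opposite is $\SA_n(\SH^{\rm op})$, with the degrees reversed.

Let $\SC_n(\SH)$ be the subcategory of contractible complexes. We also put $\SA_1(\SH)=\SC_1(\SH)=\SH$.
\end{setup}

For $A\in\SH$ and $0\leq i\leq n-1$, let $D^iA$ be the complex $A\st{1}{\rt}A$ in degrees $i$ and $i+1$. The objects of $\SC_n(\SH)$ are the finite sums of such complexes. We have
\[\Hom(D^iA,X)=\SH(A,X^i),\qquad\Hom(X,D^iA)=\SH(X^{i+1},A).\]
Hence $D^iA$ is projective for $i\geq1$ and injective for $i\leq n-2$.

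\begin{construction}\label{res}
For $X\in\SA_n(\SH)$ consider the canonical morphism
\[RX:=\bigoplus_{i=0}^{n-1}D^i(X^i)\lrt X.\]
It is a right $\SC_n(\SH)$-approximation. It is a split epimorphism in degrees less than $n$ and an epimorphism in degree $n$, so it is a deflation. Up to the signs of the differentials, its kernel is
\[\Om X=\big(0\rt X^0\rt\cdots\rt X^{n-2}\rt{\rm Ker}(X^{n-1}\rt X^n)\big),\]
with $X^0$ in degree $1$. Thus $\Om^{n-1}X$ vanishes in degrees less than $n-1$ and has $X^0$ in degree $n-1$. Being exact, it is $D^{n-1}(X^0)$. We obtain an acyclic complex in $\SA_n(\SH)$, functorial in $X$:
\begin{equation}\label{resolution}
D^{n-1}(X^0)\rightarrowtail R\Om^{n-2}X\rt\cdots\rt RX\twoheadrightarrow X.
\end{equation}
\end{construction}

\begin{proposition}\label{isct}
$\SC=\SC_n(\SH)$ is an $n$-cluster tilting subcategory of $\SA_n(\SH)$.
\end{proposition}

\begin{proof}
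The required approximations are given by Construction \ref{res} and its dual.

We claim that $\Ext^i(D^0A,X)=0$ if $1\leq i\leq n-1$ and $X^j=0$ for all $j<i$. Let $i=1$. In a conflation $X\rt Y\rt D^0A$ the map $Y^0\rt A$ is invertible, and its inverse defines a section $D^0A\rt Y$.

Let $i\geq2$. An element $\xi$ of $\Ext^i(D^0A,X)$ is annihilated by some inflation $X\rt Y$. Let $Y'$ be the exact quotient complex
\[0\rt Y^{i-1}/dY^{i-2}\rt Y^i\rt\cdots\rt Y^n\rt0\]
of $Y$. The composite $X\rt Y'$ is still an inflation, because it is unchanged in degrees at least $i$ and $X$ vanishes in the others. It annihilates $\xi$, so $\xi$ comes from $\Ext^{i-1}(D^0A,Y'/X)$. This group is zero by induction, and the claim follows.

In particular $\Ext^i(D^0A,D^{n-1}B)=0$ for $0<i<n$. In every other pair of complexes $D^aA$, $D^bB$, the first is projective or the second is injective. So $\Ext^i(\SC,\SC)=0$ for $0<i<n$.

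Suppose that $\Ext^i(X,\SC)=0$ for $0<i<n$. The connecting maps of \eqref{resolution} give monomorphisms
\[\Ext^1(X,\Om X)\rt\Ext^2(X,\Om^2X)\rt\cdots\rt\Ext^{n-1}(X,\Om^{n-1}X)=0.\]
So $RX\rt X$ splits and $X\in\SC$. The remaining condition follows by duality.
\end{proof}

\begin{proposition}\label{Eiso}
For $X,Y\in\SC_n(\SH)$ there is a natural isomorphism
\[\E(X,Y)\cong\Ext^1_{\SH}(X^0,Y^n).\]
If $\SH$ has enough injectives and quotients of injectives are injective, then $\SC_n(\SH)$ has enough injectives in the sense of \ref{ct}.
\end{proposition}

\begin{proof}
The natural morphism $D^0(X^0)\rt X$ is a split monomorphism with projective cokernel. Likewise $Y\rt D^{n-1}(Y^n)$ is a split epimorphism with injective kernel. So we may assume that $X=D^0A$ and $Y=D^{n-1}B$.

Let $\xi:0\rt B\rt P\st{p}{\rt}A\rt0$ be exact in $\SH$. The morphisms $p$ and $1_A$ define a deflation $\pi_\xi:D^0P\oplus D^1A\rt D^0A$. Its kernel $X_\xi$ is isomorphic to the complex $\xi$, placed in degrees $0,1,2$. Splicing with \eqref{resolution} gives a conflation
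\[\theta(\xi):\quad D^{n-1}B\rt R\Om^{n-2}X_\xi\rt\cdots\rt RX_\xi\rt D^0P\oplus D^1A\rt D^0A\]
of $\SC_n(\SH)$, functorially in $\xi$. Therefore $\theta:\Ext^1_{\SH}(A,B)\rt\E(D^0A,D^{n-1}B)$ is well defined and natural in both variables. As a natural map between additive functors, it is additive.

If $\theta(\xi)=0$, then $\pi_\xi$ splits, and so does its component $p$ in degree $0$. Hence $\theta$ is injective. Now let $\eta\in\E(D^0A,D^{n-1}B)$ have deflation $z:Z\rt D^0A$, and let $\xi$ be the short exact sequence ending with $z^0:Z^0\rt A$. Since $D^1A$ is projective, $\pi_\xi$ factors through $z$. By Lemma \ref{exact}, $\eta=D^{n-1}(h)\theta(\xi)=\theta(h\xi)$ for some $h:{\rm Ker}\,z^0\rt B$. Hence $\theta$ is surjective.

For the last statement, note that $Y$ is injective in $\SC_n(\SH)$ whenever $Y^n$ is injective in $\SH$. Given $B$, choose $\xi$ with $P$, and hence $A$, injective. In degree $n$ each middle term of $\theta(\xi)$ is $P$, $A$ or $0$, so these terms are injective. Every object of $\SC_n(\SH)$ is the sum of some $D^{n-1}B$ and an injective object, so we are done.
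\end{proof}

\begin{theorem}\label{transfer}
The assignment $(\SI,\SJ)\mapsto(\widetilde\SI,\widetilde\SJ)$, where
\[\widetilde\SI=\{f:f^0\in\SI\},\qquad\widetilde\SJ=\{g:g^n\in\SJ\},\]
is a bijection from the ideal cotorsion pairs of $\SH$ to the $n$-ideal cotorsion pairs of $\SC_n(\SH)$. The ideal $\SI$ is generating, precovering or special precovering if and only if $\widetilde\SI$ has the same property. The dual statements hold for $\SJ$ and $\widetilde\SJ$.
\end{theorem}

\begin{proof}
By Proposition \ref{Eiso}, $\E(f,g)=0$ if and only if $\Ext^1_{\SH}(f^0,g^n)=0$. Every morphism of $\SH$ occurs as some $f^0$ and as some $g^n$. This gives the bijection.

Let $X\in\SC_n(\SH)$. A morphism $u:P\rt X^0$ defines a morphism
\[\widehat u:D^0P\oplus\bigoplus_{i=1}^{n-1}D^i(X^i)\lrt X\]
with $\widehat u^{\,0}=u$, which is a deflation if $u$ is an epimorphism. A morphism $f$ to $X$ in $\SC_n(\SH)$ factors through $\widehat u$ if and only if $f^0$ factors through $u$. So if $\SI$ is generating or precovering, then so is $\widetilde\SI$. Conversely, a deflation onto $D^0A$ in $\widetilde\SI$, or an $\widetilde\SI$-precover of $D^0A$, gives in degree $0$ an epimorphism in $\SI$, or an $\SI$-precover of $A$.

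Let $\delta\in\E(X,Y)$ correspond to $\xi\in\Ext^1_{\SH}(X^0,Y^n)$. Then $\delta f=0$ if and only if $\xi f^0=0$. By Lemma \ref{exact}$(a)$, the deflation of $\delta$ lies in $\widetilde\SI$ if and only if that of $\xi$ lies in $\SI$. If $\delta$ is a pushout along $g\in\widetilde\SJ$, then $\xi$ is a pushout along $g^n\in\SJ$. A pushout along $j\in\SJ$ corresponds to a pushout along $D^{n-1}(j)\in\widetilde\SJ$. So $X$ has a special $\widetilde\SI$-precover if and only if $X^0$ has a special $\SI$-precover. The arguments for $\SJ$ are dual.
\end{proof}

\section{Generating ideals}\label{Generating}
In a complete pair, $\SI$ is generating and $\SJ$ is cogenerating. This last section examines whether these two conditions can replace the closure conditions of Theorem \ref{Salce}.

\begin{definition}
An $n$-exangulated category has the \emph{Salce property} if, for every $n$-ideal cotorsion pair $(\SI,\SJ)$ with $\SI$ generating and $\SJ$ cogenerating, $\SI$ is special precovering exactly when $\SJ$ is special preenveloping.
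\end{definition}

By Theorem \ref{transfer}, an abelian category $\SH$ has the Salce property if and only if $\SC_n(\SH)$ has it. So the proofs below take place in $\SH$.

\begin{para}{\sc Ghost ideals.}\label{ghost}
Let $\ST$ be a set of objects of $\SH$. Put
\[\SJ=\ST^{\perp}=\{g:\Ext^1(T,g)=0\text{ for all }T\in\ST\},\qquad\SI={}^{\perp}\SJ.\]
This is an ideal cotorsion pair, and $\SJ$ is the $\ST$-ghost ideal of \cite{EFHO}. The identity of any coproduct of objects of $\ST$ lies in $\SI$. A universal extension of $B$ is an exact sequence
\[u_B:\quad0\lrt B\st{j_B}{\lrt}B'\lrt T_B\lrt0\]
with $j_B\in\SJ$ and $T_B$ a coproduct of objects of $\ST$. Then $j_B$ is a special $\SJ$-preenvelope. As in \cite{EFHO}, one obtains $u_B$ by taking the coproduct of generators of all the groups $\Ext^1(T,B)$ and pushing out along the codiagonal. This works in a Grothendieck category. It also works for countable abelian $p$-groups when $\ST$ consists of finite groups. For coherent sheaves on a projective curve and finite $\ST$, one uses bases of these spaces.
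\end{para}

\begin{lemma}\label{obstruction}
In the situation of \ref{ghost}, assume that universal extensions exist. Let $A$ be an object, and suppose that for every $B$ we have $\SJ(-,T_B)=0$ and $\Hom(A,T_B)=0$. If $A$ has a special $\SI$-precover, then some epimorphism onto $A$ is a projective morphism.
\end{lemma}

\begin{proof}
Let the special precover $y$ be the deflation of $j\varepsilon_0$, where $\varepsilon_0\in\Ext^1(A,B_0)$ and $j\in\SJ$. Let $\varepsilon\in\Ext^1(A,B)$. Since $j_B\varepsilon y=0$, we have $j_B\varepsilon=hj\varepsilon_0$ for some $h$. The composite of $hj:B_0\rt B'$ with $B'\rt T_B$ lies in $\SJ$, so it is zero. Hence $hj=j_Bh_0$ for some $h_0$, and $j_B(\varepsilon-h_0\varepsilon_0)=0$.

As $\Hom(A,T_B)=0$, the map $\Ext^1(A,j_B)$ is injective. So $\varepsilon=h_0\varepsilon_0$. Thus the deflation of $\varepsilon_0$ annihilates every $\varepsilon$, that is, it is a projective morphism.
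\end{proof}

In our applications coproducts embed in products, so it suffices to check the two vanishing conditions with $T\in\ST$ in place of $T_B$.

\begin{theorem}\label{pgroups}
For every $n\geq1$ there are an essentially small exact category, an $n$-cluster tilting subcategory $\SC$ of it with enough injectives, and an $n$-ideal cotorsion pair $(\SI,\SJ)$ in $\SC$ with the following properties. The ideal $\SJ$ is special preenveloping, and $\SI$ is generating and precovering, but $\SI$ is not special precovering.
\end{theorem}

\begin{proof}
Let $\SH$ be the category of countable abelian $p$-groups. It has enough injectives, namely the divisible groups, and these are closed under quotients. By Section \ref{Acyclic} it suffices to find such a pair in $\SH$.

First, every projective morphism $f:P\rt A$ of $\SH$ is zero. Indeed, its composite with any $A\rt\Z(p^\infty)$ lifts along the epimorphism $p^k$ of $\Z(p^\infty)$, for each $k$. So this composite vanishes on all elements of order at most $p^k$, and is zero. Now use that $\Z(p^\infty)$ is a cogenerator.

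Take $\ST=\{\Z/p^k:k\geq1\}$ in \ref{ghost}. Then $\SJ$ is special preenveloping and $\SI$ is generating. Write $p^\omega B=\bigcap_kp^kB$. Since $\Ext^1(\Z/p^k,B)=B/p^kB$, a morphism $B\rt C$ lies in $\SJ$ if and only if its image is contained in $p^\omega C$. Hence $\SJ(-,\Z/p^k)=0$. Also $\Hom(\Z(p^\infty),\Z/p^k)=0$. By Lemma \ref{obstruction}, $\Z(p^\infty)$ has no special $\SI$-precover.

It remains to see that $\SI$ is precovering. Let $f:X\rt A$ lie in $\SI$ and let $\varepsilon\in\Ext^1(A,B)$. Since $j_B\varepsilon f=0$, we have $\varepsilon f=u_Bb$ for some $b:X\rt T_B$, and $b$ vanishes on $p^\omega X$. So the restriction of $f$ to $p^\omega X$ is a projective morphism, and hence zero. Thus $f$ factors through $X/p^\omega X$. This is a countable $p$-group with no nonzero element of infinite height, so it is a direct sum of cyclic groups by Pr\"ufer's theorem. Therefore the morphism $\bigoplus\Z/p^k\rt A$, with one summand for each $k$ and each homomorphism $\Z/p^k\rt A$, is an $\SI$-precover.
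\end{proof}

\begin{remark}
For $n=1$ this pair satisfies the hypotheses of \cite[Theorem 5.5]{AS} as stated there. Indeed, $\SJ$ is closed under extensions by injectives \cite[Proposition 9]{FGHT}, and $\SH$ has no nonzero projective object. So the implication of that theorem which is obtained by duality needs the dual hypothesis on projectives.
\end{remark}

For quasi-coherent sheaves the Salce property turns out to force the existence of enough projectives. This may be compared with Kanda's theorem \cite{Ka} that products of quasi-coherent sheaves on a divisorial noetherian scheme are exact only in the affine case. We use Serre's criterion: a noetherian scheme is affine if and only if $H^1$ vanishes on all quasi-coherent sheaves, and then all higher cohomology vanishes \cite[Theorem III.3.7]{Ha}.

\begin{theorem}\label{affine}
Let $\X$ be an integral noetherian scheme with an ample invertible sheaf, for instance a quasi-projective variety, and let $n\geq1$. Then $\SC_n(\Qcoh\X)$ has the Salce property if and only if $\X$ is affine.
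\end{theorem}

\begin{proof}
If $\X$ is affine, apply Corollary \ref{four} to $\Qcoh\X$. Suppose that $\X$ is not affine, and let $Z$ be minimal among its non-affine closed subschemes. Every quasi-coherent $\CO_Z$-module annihilated by a nonzero quasi-coherent ideal has no higher cohomology.

This has two consequences. First, $Z$ is integral. Otherwise $\mathfrak{a}\mathfrak{b}=0$ for two such ideals, the sequence $0\rt\mathfrak{b}B\rt B\rt B/\mathfrak{b}B\rt0$ gives $H^1(Z,B)=0$ for all $B$, and $Z$ is affine. Second, for a nonzero morphism $M\rt M'$ of invertible sheaves on $Z$ and any $B\in\Qcoh Z$,
\begin{equation}\label{onto}
\Ext^1_Z(M',B)\lrt\Ext^1_Z(M,B)\quad\text{is surjective.}
\end{equation}
Indeed, this map is obtained by applying $H^1$ to $B\otimes M'^{-1}\rt B\otimes M^{-1}$, whose kernel and cokernel are annihilated by a nonzero ideal.

Let $x$ be a closed point of $Z$. It is not the generic point, as $Z$ is not affine. Replacing the ample sheaf $L$ by a power, we find $s\in\Gamma(\X,L)$ that vanishes at $x$ but not on all of $Z$. Let $\ST$ consist of the sheaves $L^a$ and the cokernels of the monomorphisms $s^N:L^a\rt L^{a+N}$, for $a\in\Z$ and $N\geq1$. Define $(\SI,\SJ)$ as in \ref{ghost}. Then $\SJ$ is special preenveloping. The sheaves $L^a$ generate $\Qcoh\X$, so $\SI$ is generating. We show that
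\[A=\varinjlim\big(\CO_Z\st{s}{\lrt}L_Z\st{s}{\lrt}L_Z^2\st{s}{\lrt}\cdots\big)\neq0,\]
where $L_Z=L|_Z$, has no special $\SI$-precover.

Write $s^NF$ for the image of $s^N:F\otimes L^{-N}\rt F$. If $T\in\ST$, no nonzero quasi-coherent subsheaf of $T$ is contained in every $s^NT$. This is clear for the cokernels, and for $T=L^a$ it follows from Krull's intersection theorem at $x$. Since $sA=A$, we get $\Hom(A,T)=0$. Let $g:B\rt T$ lie in $\SJ$ and let $b:L^a\rt B$ be any morphism. Then $gb\in\SJ$, so $gb$ extends along each $s^N:L^a\rt L^{a+N}$. Its image lies in every $s^NT$, and so $gb=0$. Hence $\SJ(-,T)=0$.

If $A$ had a special $\SI$-precover, Lemma \ref{obstruction} would give a projective epimorphism onto $A$, and so a nonzero projective morphism $L^m\rt A$ for some $m$. The induced morphism $q:L_Z^m\rt A$ lifts along every epimorphism of $\Qcoh Z$ onto $A$. Thus $\Ext^1_Z(q,B)=0$ for all $B\in\Qcoh Z$.

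On the other hand, $q$ factors as $L_Z^m\rt L_Z^a\rt A$ for some $a\geq0$, with the first morphism nonzero. The telescope sequence $0\rt\bigoplus_cL_Z^c\rt\bigoplus_cL_Z^c\rt A\rt0$ shows that
\[\Ext^1_Z(A,B)\lrt\varprojlim_c\Ext^1_Z(L_Z^c,B)\]
is surjective. The transition maps are surjective by \eqref{onto}, and so is $\Ext^1_Z(L_Z^a,B)\rt\Ext^1_Z(L_Z^m,B)$. So $\Ext^1_Z(q,B)$ is surjective. Therefore $H^1(Z,B\otimes L_Z^{-m})=0$ for all $B$, and $Z$ is affine. This is a contradiction.
\end{proof}

Our final result concerns categories with no nonzero projective or injective objects, in which both outcomes occur. It also shows that, without a hypothesis such as those of Proposition \ref{limits}, even ordinary precovers may fail to exist.

\begin{theorem}\label{curves}
Let $\X$ be a connected smooth projective curve over an algebraically closed field, and let $n\geq1$.
\begin{itemize}
\item[$(a)$] If $\X$ has genus zero, then an $n$-ideal cotorsion pair $(\SI,\SJ)$ in $\SC_n(\coh\X)$ with $\SI$ generating and $\SJ$ cogenerating is complete as soon as $\SI$ is precovering or $\SJ$ is preenveloping.
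\item[$(b)$] If $\X$ has positive genus, then $\SC_n(\coh\X)$ has an $n$-ideal cotorsion pair in which $\SJ$ is special preenveloping and $\SI$ is generating but not precovering.
\end{itemize}
In particular, $\SC_n(\coh\X)$ has the Salce property if and only if $\X\cong\mathbb{P}^1$.
\end{theorem}

\begin{proof}
We work in $\coh\X$ and put $\tau=-\otimes\omega_{\X}$. By Serre duality, $\Ext^1(A,B)$ is naturally dual to $\Hom(B,\tau A)$. So for $f:X\rt A$ and $g:B\rt C$,
\begin{equation}\label{serre}
\Ext^1(f,g)=0\iff(\tau f)hg=0\ \text{ for all }h:C\rt\tau X.
\end{equation}
Moreover, since $\Ext^2=0$, an ideal ${}^{\perp}\SM$ that contains the identity of a sheaf also contains the identities of its subsheaves.

$(a)$ For a sheaf $Y$, let $tY$ be the sum of the images of all morphisms to $Y$ in $\SJ$. Then $t$ is a subfunctor of the identity. By \eqref{serre}, $f:X\rt A$ lies in $\SI$ if and only if $\tau f$ vanishes on $t\tau X$. It follows that the inclusion $tY\rt Y$ lies in $\SJ$, and that the projection $X\rt\overline X:=\tau^{-1}(\tau X/t\tau X)$ lies in $\SI$.

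Every sheaf is a direct sum of a torsion sheaf and sheaves $\CO(a)$. An epimorphism onto $\CO$ in $\SI$ has a nonzero, hence injective, component $M\rt\CO$ with $M$ invertible. So $t\tau M=0$, and $t\CO(a)=0$ for $a\ll0$. A monomorphism from $\CO$ in $\SJ$ shows that some $t\CO(a)$ is nonzero. Let $c$ be the least such $a$, and write $t\CO(c)=\CO(c)(-D)\cong\CO(e)$ with $D\geq0$.

For $a\geq c$, the sheaf $t\CO(a)$ contains a copy of $\CO(e)$, so it is invertible of degree at least $e$. Hence $\Ext^1(\CO(m),tY)=0$ for all $Y$ and all $m\leq e$. Put $\SJ'=\{\CO(m):m\leq e\}^{\perp}$. Every $g:B\rt Y$ in $\SJ$ factors as $B\rt tY\rt Y$, so $\SJ\subseteq\SJ\SJ'$. Also ${}^{\perp}\SJ'$ is generating.

If $Y$ is torsion or $Y=\CO(a)$ with $a\geq c$, then $Y$ is a quotient of a power of $\CO(c)$. So $Y/tY$ is a quotient of a power of $\CO_D$. It then embeds in a power of $\CO_D$, because $\CO_D$ is a self-injective artinian ring. For $a<c$ we have $\CO(a)/t\CO(a)=\CO(a)\subseteq\CO(c)$. Thus every $\overline X$ embeds in a power of $T=\tau^{-1}(\CO(c)\oplus\CO_D)$. Put $\SI'={}^{\perp}(\{T\}^{\perp})$, which contains the identity of every $\overline X$. Each $f:X\rt A$ in $\SI$ factors as $X\rt\overline X\rt A$, so $\SI\subseteq\SI'\SI$. The ideal $\SI'^{\perp}=\{T\}^{\perp}$ is cogenerating by \ref{ghost}. Now apply both parts of Proposition \ref{criterion}.

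$(b)$ Take $\ST=\{\CO\}$ in \ref{ghost}. Then $\SJ$ is special preenveloping. The ideal $\SI$ contains the identity of every subsheaf of a power of $\CO$, so it is generating. Let $A$ be an invertible sheaf with $H^1(\X,A)=0$, and suppose that $y:Y\rt A$ is an $\SI$-precover.

A basis of $\Hom(Y,\CO)$ gives a morphism $Y\rt\CO^r$, with kernel $\iota:Y_0\rt Y$ and image $Y_1$. By \eqref{serre}, $\tau\iota\in\SJ$. A second use of \eqref{serre}, with $h=1$, gives $y\iota=0$. So $y$ factors through $Y_1\subseteq\CO^r$.

Choose a closed point $x$ outside the support of the torsion subsheaf of $\CO^r/Y_1$. By Riemann--Roch, $h^0(A(x))=h^0(A)+1$. So some $f:\CO(-x)\rt A$ does not extend to $\CO$. As $f\in\SI$, it factors through $y$, and hence through a morphism $v:\CO(-x)\rt Y_1$.

Since the genus is positive, $h^0(\CO(x))=1$, and so $v$ extends to $v':\CO\rt\CO^r$. The composite of $v'$ with $\CO^r\rt\CO^r/Y_1$ factors through the skyscraper sheaf at $x$. It is therefore zero, by the choice of $x$. Thus $v'$ takes values in $Y_1$, and $f$ extends to $\CO$. This contradiction shows that $A$ has no $\SI$-precover.
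\end{proof}

\end{document}
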